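\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fix}{fix}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surjective covers of curves over finite fields]{Surjective covers of curves over finite fields:\\ a polynomial threshold for all monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a separable cover of degree $n$ of curves over $\F_q$, and let $g$ be the genus of $X$. We prove that if $f$ is surjective on $\F_q$-points and $\sqrt q\ge 2n^2+6ng$, then $f$ is exceptional, and hence bijective on $\F_q$-points. Guralnick, Tucker, and Zieve required $\sqrt q>n!\,(3g+3n)$ and left open whether the factorial can be replaced by a polynomial. For solvable monodromy we lower the threshold to $\sqrt q\ge 4g+2+2\sqrt n$, where the coefficient of $g$ is within a factor $2$ of the best possible. Two ideas replace the Chebotarev density theorem for the Galois closure: a comparison between omitted points and collisions, and the detection of omitted points by a single abelian character. We also obtain an explicit lower bound for the number of points omitted by a non-exceptional cover.
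\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a finite separable morphism of degree $n\ge2$ between smooth, projective, geometrically irreducible curves over $\F_q$, and let $g$ be the genus of $X$. The cover $f$ is called \emph{exceptional} if the diagonal is the only geometrically irreducible component of $X\times_YX$ defined over $\F_q$. The basic theorem on such covers \cite[Theorem 1]{GTZ} states that
\begin{equation}\label{exc-bij}
f \text{ is exceptional}\quad\Longrightarrow\quad f\colon X(\F_q)\to Y(\F_q)\text{ is bijective}.
\end{equation}

The converse holds once $q$ is large in terms of $n$ and $g$, and one would like to know how large. For polynomials this question goes back to Davenport and Lewis \cite{DL}, and von zur Gathen \cite{vzG} obtained a threshold for $q$ of order $n^4$. For general curves, $X(\F_q)$ and $Y(\F_q)$ need not have the same size, so injectivity and surjectivity are different hypotheses.

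In \cite{GTZ}, Guralnick, Tucker, and Zieve proved that $f$ is exceptional in each of the following cases:
\begin{align}
&f\text{ is injective on }\F_q\text{-points and }\sqrt q>2n^2+4ng;\label{gtz-inj}\\
&f\text{ is surjective on }\F_q\text{-points and }\sqrt q>n!\,(3g+3n).\label{gtz-sur}
\end{align}
The factorial arises because an omitted point is found by applying the Chebotarev density theorem to the Galois closure of $f$, whose degree can be $n!$. In their introduction they raise the question of whether $n!$ can be replaced by a polynomial in $n$, and record that they know no non-exceptional surjective cover in the range \eqref{gtz-inj}. Our first theorem answers this question.

\begin{theorem}\label{mainthm}
Let $f\colon X\to Y$ be a cover of degree $n\ge 2$ over $\F_q$, and let $g$ be the genus of $X$. If $f(X(\F_q))=Y(\F_q)$ and
\[
\sqrt q\ge 2n^2+6ng,
\]
then $f$ is exceptional.
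\end{theorem}

Thus surjectivity forces exceptionality at the threshold known for injectivity, up to a factor $3/2$ in $\sqrt q$. The proof rests on an inequality, established in Section \ref{collisions}, between the number of omitted points and the number of rational points on $X\times_YX$. For polynomials, this comparison is due to von zur Gathen \cite{vzG}. Its group-theoretic counterpart is the second moment argument of Cameron and Cohen \cite{CC} (see also \cite{Se}), which Bella\"iche \cite{Be} used to give a conditional bound for the least prime modulo which an irreducible integer polynomial has no root.

For many monodromy groups a much smaller threshold is valid. We call a cover \emph{affine} if its arithmetic monodromy group is primitive and has a non-trivial abelian normal subgroup.

\begin{theorem}\label{affinethm}
Let $f\colon X\to Y$ be a composite of affine covers over $\F_q$, each of degree at most $m$, and let $g$ be the genus of $X$. If $f(X(\F_q))=Y(\F_q)$ and
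\[
\sqrt q\ge 4g+2+2\sqrt m,
\]
then $f$ is exceptional. This applies, with $m=n$, to every cover of degree $n$ with solvable monodromy group.
\end{theorem}

Here the coefficient of $g$ is independent of the degree. The examples in Section \ref{examples} show that it cannot be lowered below $2$. Taking $g=0$ gives a threshold for $q$ which is linear in the degree.

\begin{corollary}\label{ratcor}
Let $f\in\F_q(x)$ be separable of degree $n\ge2$, with solvable monodromy group. If $f$ permutes $\PP^1(\F_q)$ and $q\ge4(\sqrt n+1)^2$, then $f$ is exceptional.
\end{corollary}

In this situation \eqref{gtz-inj} requires $q>4n^4$. For the class of rational functions whose Galois closure has genus zero, Fan \cite{Fan} has recently shown that bijectivity over a single finite field already implies exceptionality.

Theorems \ref{mainthm} and \ref{affinethm} are proved in Section \ref{surjective}, and the ingredients are compared with those of \cite{GTZ} in Section \ref{keys}. Two points remain open:
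\begin{itemize}[leftmargin=18pt]
\item for general monodromy, we do not exclude non-exceptional surjective covers in the range $2n^2+4ng<\sqrt q<2n^2+6ng$;
\item we do not determine the optimal dependence on the degree in either theorem.
\end{itemize}

Write $M(f)$ for the number of points of $Y(\F_q)$ outside $f(X(\F_q))$. Write $s(f)$ for the number of geometrically irreducible components of $X\times_YX$, other than the diagonal, which are defined over $\F_q$. Thus $f$ is exceptional exactly when $s(f)=0$. In Section \ref{lower-bound} we derive a quantitative form of Theorem \ref{mainthm}.

\begin{theorem}\label{lwr-bnd}
For every cover $f\colon X\to Y$ of degree $n\ge2$ over $\F_q$, with $X$ of genus $g$, we have
\[
M(f)\ge \frac{s(f)}{n}\,(q+1)-(2n+6g)\sqrt q .
\]
In particular, if $\sqrt q\ge4n^2+12ng$, then $f$ is either bijective on $\F_q$-points or omits more than $q/(2n)$ of them.
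\end{theorem}

That a non-exceptional cover omits at least $q/n+O(\sqrt q)$ points was observed by Lenstra, and Guralnick and Wan \cite{GW} refined the main term. Their error terms come from the Galois closure. The one above is linear in $n$ and $g$.

\subsection*{Notation}
We put $k=\F_q$. A \emph{curve} is smooth, projective, and geometrically irreducible over $k$, and $g_C$ denotes the genus of the curve $C$. A \emph{cover} is a finite separable $k$-morphism of curves. We abbreviate $g=g_X$, $M=M(f)$, and $s=s(f)$.

Three standard facts will be used. The first is Weil's bound
\begin{equation}\label{weil}
\bigl|\#C(k)-q-1\bigr|\le 2g_C\sqrt q .
\end{equation}
Next, for a cover $X\to Y$, the Jacobian of $Y$ is $k$-isogenous to an abelian subvariety of the Jacobian of $X$. Hence the numerator of the zeta function of $Y$ divides that of $X$, so that $g_Y\le g_X$ and
\begin{equation}\label{relweil}
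\bigl|\#X(k)-\#Y(k)\bigr|\le 2(g_X-g_Y)\sqrt q .
\end{equation}
Finally, if the cover has degree $n$ and ramification index $e_x$ at $x$, the Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\sum_{x\in X(\bar k)}(e_x-1)\le 2g_X-2-n(2g_Y-2)\le 2g_X-2+2n .
\end{equation}
Wild ramification is allowed throughout.

\section{Controlling collisions by omitted points}\label{collisions}

Let $Z_1,\dots,Z_s$ be the normalisations of the components counted by $s(f)$. Each $Z_i$ is a curve with two projections to $X$. They have the same degree $d_i$, since their composites with $f$ agree. The first projection of $X\times_YX$ has degree $n$, of which the diagonal accounts for $1$. Therefore
\begin{equation}\label{sumd}
d_1+\dots+d_s\le n-1 .
\end{equation}
We estimate $\sum_i\#Z_i(k)$ from above and from below.

\subsection{Counting fibre by fibre}

\begin{lemma}\label{upper}
We have
\[
\sum_{i=1}^s\#Z_i(k)\le n\bigl(\#X(k)-\#Y(k)+M\bigr)+2g+2n-2 .
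\]
\end{lemma}

\begin{proof}
Let $x,x'\in X(k)$ have the same image $y$. Let $K_x$, $K_{x'}$, and $K_y$ be the completions of $\bar k(X)$ and $\bar k(Y)$ at these points. The $\bar k$-points of the normalisation of $X\times_YX$ above $(x,x')$ correspond to the field factors of $K_x\otimes_{K_y}K_{x'}$. This \'etale $K_x$-algebra has dimension $e_{x'}$, so there are at most $e_{x'}$ such points. If $x=x'$, one of them belongs to the diagonal component.

A $k$-point of $Z_i$ lies above a pair $(x,x')$ of $k$-points of $X$ with the same image. Fix $y\in f(X(k))$, let $\mathcal{X}_y$ be the set of its preimages in $X(k)$, and put
\[
m_y=\#\mathcal{X}_y\ge1,\qquad E_y=\sum_{x\in\mathcal{X}_y}e_x\le n .
\]
By the previous paragraph, the number of $k$-points of $Z_1,\dots,Z_s$ above $y$ is at most
\[
m_yE_y-m_y=(m_y-1)E_y+(E_y-m_y)\le n(m_y-1)+\sum_{x\in\mathcal{X}_y}(e_x-1).
\]
We sum over $y\in f(X(k))$. Since
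\[
\sum_{y\in f(X(k))}(m_y-1)=\#X(k)-\#f(X(k))=\#X(k)-\#Y(k)+M,
\]
the lemma follows from \eqref{RH}.
\end{proof}

\subsection{Counting component by component}

For the lower bound we combine Weil's bound with Castelnuovo's, as is done in \cite{GTZ} for \eqref{gtz-inj}.

\begin{lemma}\label{lower}
We have
\[
\sum_{i=1}^s\#Z_i(k)\ge s(q+1)-\bigl(4(n-1)g+2(n-2)^2\bigr)\sqrt q .
\]
\end{lemma}

\begin{proof}
We may assume that $s\ge1$. Castelnuovo's inequality \cite[Theorem 3.11.3]{St} states the following. If a function field $F$ over $k$ is the compositum of subfields $F_1$ and $F_2$, of genera $g_1,g_2$ and indices $n_1,n_2$, then the genus of $F$ is at most
\[
n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\]
The field $k(Z_i)$ is the compositum of two copies of $k(X)$, each of index $d_i$. Hence $g_{Z_i}\le 2d_ig+(d_i-1)^2$. By \eqref{sumd} we have $\sum_i(d_i-1)\le n-2$, and so
\[
\sum_{i=1}^s g_{Z_i}\le 2(n-1)g+(n-2)^2 .
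\]
Now apply \eqref{weil} to each $Z_i$.
\end{proof}

\begin{proposition}\label{general-ineq}
For every cover of degree $n\ge2$,
\begin{equation}\label{mainineq}
nM\ge s(q+1)-(2n^2+6ng)\sqrt q .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{relweil}, $\#X(k)-\#Y(k)\le2g\sqrt q$. Lemmas \ref{upper} and \ref{lower} therefore give
\[
nM\ge s(q+1)-\bigl((6n-4)g+2(n-2)^2\bigr)\sqrt q-(2g+2n-2).
\]
The right side exceeds the right side of \eqref{mainineq} by
\[
(4g+8n-8)\sqrt q-(2g+2n-2)>0. \qedhere
\]
\end{proof}

\section{From surjectivity to exceptionality - Proof of Theorems \ref{mainthm} and \ref{affinethm}}\label{surjective}

\subsection{Arbitrary monodromy}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $f$ is surjective on $k$-points and not exceptional. Then $M=0$ and $s\ge1$, so Proposition \ref{general-ineq} gives $q+1\le(2n^2+6ng)\sqrt q$. This forces $\sqrt q<2n^2+6ng$, contrary to the hypothesis.
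\end{proof}

\subsection{Finding a character that detects omitted points}\label{character}

Let $W$ be the Galois closure of $k(X)/k(Y)$. Let $A=\Gal(W/k(Y))$ be the arithmetic monodromy group, and let $H=\Gal(W/k(X))$. Then $A$ acts faithfully on the set $\Omega=A/H$ of size $n$. The geometric monodromy group $G$ is the normal subgroup of $A$ fixing the constants of $W$. The quotient $A/G$ is cyclic, and we choose $\sigma\in A$ generating it.

For a subgroup $B\le A$, the fixed field $W^B$ has constant field $k$ if and only if $G$ is transitive on $A/B$. In particular, $G$ is transitive on $\Omega$. We say that an $A$-orbit is a \emph{common orbit} if it is also a $G$-orbit. The components of $X\times_YX$ over $k$ correspond to the $A$-orbits on $\Omega\times\Omega$, and the geometrically irreducible ones correspond to the common orbits.

For a finite $A$-set $S$, we have the standard formula
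\begin{equation}\label{orbitcount}
\#\{\text{common orbits on }S\}=\frac1{|G|}\sum_{\tau\in\sigma G}\fix_S(\tau).
\end{equation}
Indeed, a point $u\in S$ is fixed by exactly $|G_u|$ elements of $\sigma G$ if $\sigma$ preserves the orbit $Gu$, and by none otherwise.

In this subsection and the next, we assume that $f$ is affine. Let $N$ be a non-trivial abelian normal subgroup of $A$. Every non-trivial normal subgroup of a primitive group is transitive, and a transitive abelian group is regular and equal to its own centraliser. It follows that $A=N\rtimes H$ and that $N$ is a minimal normal subgroup. If $G\cap N$ were trivial, then $G$ would centralise $N$, hence lie in $N$, and hence be trivial. As $G$ is transitive, we conclude that
\begin{equation}\label{NinG}
N\subseteq G .
\end{equation}

The group $A$ acts by conjugation on $N$ and on its character group $\widehat N$. The stabiliser of $\chi\in\widehat N$ is $A_\chi=N\rtimes H_\chi$, where $H_\chi=H\cap A_\chi$. We extend $\chi$ to a character $\psi_\chi$ of $A_\chi$ by setting
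\begin{equation}\label{def-psi}
\psi_\chi(vh)=\chi(v)\qquad(v\in N,\ h\in H_\chi).
\end{equation}

\begin{lemma}\label{grouplemma}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] We have $\Ind_H^A1\cong\bigoplus_\chi\Ind_{A_\chi}^A\psi_\chi$, where $\chi$ runs over representatives of the $A$-orbits on $\widehat N$.
\item[(ii)] If $\tau\in A_\chi$ fixes a point of $\Omega$, then $\psi_\chi(\tau)=1$.
\item[(iii)] If $f$ is not exceptional, then some $\chi\ne1$ lies in a common orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $b_\chi=\sum_{v\in N}\chi(v)^{-1}[vH]$ form a basis of the permutation module $\C[\Omega]$. They satisfy $vb_\chi=\chi(v)b_\chi$ for $v\in N$, and $hb_\chi=b_{h\chi}$ for $h\in H$. So $A$ permutes the lines $\C b_\chi$, and $A_\chi$ acts on $\C b_\chi$ through $\psi_\chi$.

(ii) If $\tau$ fixes $vH$, with $v\in N$, then $v^{-1}\tau v\in H\cap A_\chi=H_\chi$. Hence $\psi_\chi(\tau)=\psi_\chi(v^{-1}\tau v)=1$.

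(iii) Send $(\omega,\omega')\in\Omega\times\Omega$ to the unique $v\in N$ with $v\omega=\omega'$. This map is $A$-equivariant, so it takes a non-diagonal common orbit to a common orbit on $N\setminus\{1\}$. Thus $N$ has at least two common orbits. An automorphism $\tau$ of the finite abelian group $N$ has equally many fixed points on $N$ and on $\widehat N$, because the kernel and the cokernel of $\tau-1$ have the same order. By \eqref{orbitcount}, $\widehat N$ also has at least two common orbits.
\end{proof}

\subsection{An explicit inequality for affine covers}

We need Weil's theorem on abelian $L$-functions, in the following form (see \cite[Chapter 9]{Ro}). Let $U$ be a curve over $k$, and let $\psi$ be a one-dimensional character of the Galois group of a finite Galois extension of $k(U)$. Suppose that $\psi$ is non-trivial on the geometric subgroup, and let $\mathfrak f$ be its conductor. Then $L(T,\psi)$ is a polynomial of degree
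\begin{equation}\label{def-ell}
\ell=2g_U-2+\deg\mathfrak f ,
\end{equation}
whose inverse roots have absolute value $\sqrt q$. In particular,
\begin{equation}\label{charsum}
\Bigl|\sum_{P\in U(k)}\psi(P)\Bigr|\le \ell\sqrt q .
\end{equation}
Here $\psi(P)$ is the value of $\psi$ at a Frobenius element of $P$ if $\psi$ is unramified at $P$, and $\psi(P)=0$ otherwise.

\begin{proposition}\label{affine-ineq}
If $f$ is an affine cover of degree $n$ which is not exceptional, then
\[
2(n-1)M\ge q+1-(4g+2)\sqrt q-4(g+n-1).
\]
\end{proposition}

\begin{proof}
Choose $\chi\neq1$ as in Lemma \ref{grouplemma}(iii), and write $\psi=\psi_\chi$. Since $G$ is transitive on $A/A_\chi$, the field $W^{A_\chi}$ is the function field of a curve $U$ over $k$. The cover $U\to Y$ has degree $d=[A:A_\chi]\le n-1$. By \eqref{NinG}, $\psi$ is non-trivial on $G\cap A_\chi$, so \eqref{def-ell} and \eqref{charsum} apply.

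We first bound $\ell$. Artin $L$-functions are invariant under induction, so Lemma \ref{grouplemma}(i) expresses the quotient of the zeta functions of $X$ and $Y$ as
\[
\frac{Z(X,T)}{Z(Y,T)}=\prod_{\chi'}L(T,\psi_{\chi'}),
\]
where $\chi'$ runs over representatives of the $A$-orbits on $\widehat N\setminus\{1\}$. By \eqref{NinG}, each $\psi_{\chi'}$ is non-trivial on the geometric subgroup. Weil's theorem, applied over the constant field of $W^{A_{\chi'}}$, then shows that every factor on the right is a polynomial in $T$. The left side is a polynomial of degree $2g-2g_Y$. Together with \eqref{def-ell}, this gives
\begin{equation}\label{bnd-ell}
\ell\le 2g\qquad\text{and}\qquad 2g_U\le \ell+2\le 2g+2 .
\end{equation}

Let $\mathcal R$ be the set of $P\in U(k)$ at which $U\to Y$ or $\psi$ is ramified. Applying \eqref{RH} to $U\to Y$, we find that
\begin{equation}\label{bnd-R}
\#\mathcal R\le(2g_U-2+2d)+\deg\mathfrak f=\ell+2d\le 2(g+n-1).
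\end{equation}

We claim that $\psi(P)=1$ whenever $P\in U(k)\setminus\mathcal R$ lies above a point $y\in f(X(k))$. Choose a place of $W$ above $P$. Let $D$ and $I$ be its decomposition and inertia groups in $A$, and let $\varphi\in D$ be a Frobenius element. The point $P$ has ramification index and residue degree $1$ over $y$. Hence $D\subseteq A_\chi$, and $\varphi$ is also a Frobenius element over $P$. Since $\psi$ is unramified at $P$, it is trivial on $I$, and $\psi(P)=\psi(\varphi)$.

The places of $k(X)$ above $y$ correspond to the $D$-orbits on $\Omega$, and the degree of such a place is the number of $I$-orbits in the corresponding $D$-orbit. As $y$ has a preimage in $X(k)$, some $D$-orbit is a single $I$-orbit. If $\omega$ is a point of this orbit, there is therefore $\iota\in I$ with $\iota\varphi\omega=\omega$. Lemma \ref{grouplemma}(ii) gives $\psi(\varphi)=\psi(\iota\varphi)=1$, which proves the claim.

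At most $dM$ points of $U(k)$ lie above the omitted points of $Y(k)$. By the claim, $\psi(P)\ne1$ for at most $\#\mathcal R+dM$ points $P\in U(k)$. Taking real parts in \eqref{charsum} and using \eqref{weil}, we obtain
\[
\ell\sqrt q\ge\#U(k)-2(\#\mathcal R+dM)\ge q+1-2g_U\sqrt q-2\#\mathcal R-2dM .
\]
The proposition follows from \eqref{bnd-ell}, \eqref{bnd-R}, and $d\le n-1$.
\end{proof}

\subsection{Composite covers}

\begin{proof}[Proof of Theorem \ref{affinethm}]
The hypothesis on $q$ gives
\[
q-(4g+2)\sqrt q=\sqrt q\,(\sqrt q-4g-2)\ge(4g+2+2\sqrt m)\cdot2\sqrt m>4g+4m .
\]
Suppose first that $f$ is itself affine, of degree $n\le m$. If $f$ were not exceptional, Proposition \ref{affine-ineq} would give $M>0$, contradicting surjectivity.

In general we use induction on the number of factors. Write $f=f_1\circ f_2$, where $f_1\colon X'\to Y$ is affine and $f_2\colon X\to X'$ is a composite of fewer affine covers. Then $f_1$ is surjective on $k$-points, and $g_{X'}\le g$. By the case just treated, $f_1$ is exceptional, and by \eqref{exc-bij} it is bijective on $k$-points. Therefore $f_2$ is surjective on $k$-points, and it is exceptional by induction.

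Now let $C$ be a geometrically irreducible component of $X\times_YX$ defined over $k$. Its image under $f_2\times f_2$ is a geometrically irreducible component of $X'\times_YX'$ defined over $k$, so this image is the diagonal. Hence $C$ is a component of $X\times_{X'}X$, and so $C$ is the diagonal. Thus $f$ is exceptional.

It remains to check the last assertion. Since $A/G$ is cyclic, $A$ is solvable if and only if $G$ is. In that case, take a maximal chain of fields between $k(Y)$ and $k(X)$. Every field in the chain has constant field $k$, so the chain expresses $f$ as a composite of covers of degree at most $n$. The arithmetic monodromy group of each is primitive, by maximality, and solvable, being a quotient of a subgroup of $A$. The last non-trivial term of its derived series is an abelian normal subgroup. So each of these covers is affine.
\end{proof}

Corollary \ref{ratcor} is the case $X=Y=\PP^1$ and $m=n$.

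\subsection{Examples and numerical comparison}\label{examples}

Let $q=r^2$, and consider the classical curves
\[
X\colon\ y^2=x^r+x\quad(r\text{ odd}),\qquad\qquad X\colon\ y^2+y=x^{r+1}\quad(r\text{ even}),
\]
of genus $(r-1)/2$ and $r/2$ respectively. Let $f\colon X\to\PP^1$ be the double cover given by $x$. For $a\in\F_q$, both $a^r+a$ and $a^{r+1}$ lie in $\F_r$, and every quadratic polynomial over $\F_r$ has a root in $\F_q$. The point at infinity is totally ramified, so it too has a rational preimage. Hence $f$ is surjective on $\F_q$-points.

This cover is affine. It is not exceptional, because the graph of the hyperelliptic involution is a second geometrically irreducible component of the fibre product defined over $\F_q$. As $\sqrt q\ge2g$ and $r$ is arbitrarily large, the term $4g$ in Theorem \ref{affinethm} cannot be replaced by $cg$ for any $c<2$. The same examples show that the threshold in Theorem \ref{mainthm} must grow at least linearly with $g$.

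Table \ref{table} compares the three thresholds for surjective covers.

\begin{table}[h]
\caption{Thresholds for $\sqrt q$ when $g=2$ (rounded up)}\label{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
$n$ & $5$ & $8$ & $16$ & $25$\\
\hline
\eqref{gtz-sur} & $2\,520$ & $1\,209\,600$ & $1.13\cdot10^{15}$ & $1.26\cdot10^{27}$\\
\hline
Theorem \ref{mainthm} & $110$ & $224$ & $704$ & $1\,550$\\
\hline
Theorem \ref{affinethm} & $15$ & $16$ & $18$ & $20$\\
\hline
\end{tabular}
\end{table}

\subsection{Where the savings come from}\label{keys}

The argument departs from the proof of \eqref{gtz-sur} in three ways.

\smallskip
\noindent(i) We never count points on the Galois closure. Every curve to which Weil's bound is applied has degree less than $n^2$ over $Y$.

\smallskip
\noindent(ii) By \eqref{relweil}, a surjective cover is nearly injective. Lemma \ref{upper} makes this quantitative, including at ramified points, so that the method used in \cite{GTZ} for injective covers becomes available.

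\smallskip
\noindent(iii) For affine covers, the fibre product is replaced by one character $\psi$. Its $L$-function divides the numerator of the zeta function of $X$, so the degree of the cover enters only through the count \eqref{bnd-R} of ramified points, which is not multiplied by $\sqrt q$.

\section{Lower bound for the number of omitted points}\label{lower-bound}

\begin{proof}[Proof of Theorem \ref{lwr-bnd}]
The first assertion is \eqref{mainineq} divided by $n$. For the second, suppose that $f$ is not bijective on $k$-points. Then $s\ge1$ by \eqref{exc-bij}. If $\sqrt q\ge4n^2+12ng$, then $(2n+6g)\sqrt q\le q/(2n)$, and so
\[
M\ge\frac{q+1}{n}-\frac{q}{2n}>\frac q{2n}. \qedhere
\]
\end{proof}

\begin{remark}
The coefficient $s/n$ cannot be increased in general. If $n$ divides $q-1$ and $f(x)=x^n$, then the non-diagonal components are the lines $x'=\zeta x$ with $\zeta^n=1$ and $\zeta\ne1$. Hence $s=n-1$, while $M=\frac{n-1}{n}(q-1)$.
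\end{remark}

\end{document}
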